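\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\usepackage{algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ccap}{\mathsf{cap}}

\begin{document}

\title{\textbf{Repeat-Free Codes by Looking One Block Ahead}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sequence is \textit{$k$-repeat free} if no $k$-tuple occurs in it twice. Elishco, Gabrys, Yaakobi, and M\'edard proved that for $k=a\log(n)$ with $a>1$, such sequences of length $n$ have capacity $1$, and that a polynomial-time encoder attains this rate. We derive both statements from one short lemma, which uses only the union bound and Markov's inequality. The encoder writes $k$ symbols at a time, choosing among the blocks after which most next blocks would create no repeat. It works over every alphabet, for all $k\geq\log(n)+\log\log(n)+6$, with redundancy $O(n/\log(n))$. The same argument gives a capacity-achieving encoder in the presence of local constraints.
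\end{abstract}

\section{Introduction}
\label{sec:intro}

\IEEEPARstart{R}{epeat-free} sequences relax the defining property of De-Bruijn sequences: each $k$-tuple may occur once, but need not occur at all. They are useful in DNA storage, where a strand is observed through its short substrings, because a $k$-repeat free word is determined by the multiset of its substrings of length $k+1$ \cite{Ukk92}. Over an alphabet of size $q$, a word of length $n$ can be $k$-repeat free only if $q^k\geq n-k+1$, so $k$ must be at least about $\log_q(n)$.

The main result of Elishco, Gabrys, Yaakobi, and M\'edard \cite{EGYM} is that $k=a\log_q(n)$ already allows rate $1$, for every $a>1$. It has two parts, with separate proofs. The capacity is computed with the Lov\'asz local lemma \cite[Th.~8]{EGYM}. A binary polynomial-time encoder \cite[Th.~24]{EGYM} is then built on the repeat replacement technique of Gabrys and Milenkovic \cite{GabMil19}. It imposes a run-length constraint on the data, replaces repeats by marked pointers, and restores the length with a piece of a De-Bruijn sequence that is assembled from Lyndon words and interleaved with further markers. The resulting window length is $\log(n)+10\log\log(n)+10$.

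Yehezkeally, Bar-Lev, Marcovich, and Yaakobi \cite{YBMY23} extended this construction to all alphabets and reduced the window length to $\log(n)+3\log\log(n)+O(1)$, keeping the same stages. A much simpler replacement encoder, with one redundancy symbol, is due to Bar-Lev, Kobovich, Leitersdorf, and Yaakobi \cite{BKLY23}, but it needs windows of length about $2\log(n)$.

We prove both parts of the result at once, by never writing a repeat in the first place. Call a word \emph{safe} if at least three quarters of the blocks of length $k$ can be appended to it without creating a repeat. Lemma~\ref{lem:safe} shows that appending a block to a safe word gives a safe word for at least half of the blocks. Counting these choices gives the capacity, and letting the data make them gives the encoder. No local lemma, markers, pointers, or De-Bruijn sequences are needed. The window length also drops to $\log(n)+\log\log(n)+O(1)$.

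The ingredients have precedents. Restricting an encoder to states with many continuations into states of the same kind is Franaszek's method of principal states \cite{Fra68}, and representing data by a lexicographic rank is enumerative coding \cite{Cov73}. Keeping the conditional probability of a bad event below a threshold goes back to algorithmic versions of the local lemma \cite{Bec91,MolRee98}. The closest argument we know is that of Miller \cite{Mil12}, as developed by Rosenfeld and Shen \cite{RosShe25}. They maintain a weighted sum over forbidden continuations, and construct in polynomial time a sequence whose equal substrings are far apart. Their aim is a single sequence rather than a code of rate $1$. Rosenfeld's counting method \cite{Ros20} can also replace the local lemma in the capacity calculation, but it does not tell an encoder which prefixes can be continued. What we add is the notion of a safe word, which does, and which can be tested by exhaustive search.

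Section~\ref{sec:pre} fixes the notation. Section~\ref{sec:cap} proves the lemma and the capacity theorem, and Section~\ref{sec:alg} gives the encoder; this completes the new proof. In Section~\ref{sec:comb} we apply the argument to local constraints, for which finding an efficient encoder was left open in \cite{EGYM}. Section~\ref{sec:conc} concludes.

\section{Preliminaries}
\label{sec:pre}

Let $[n]=\{0,1,\dots,n-1\}$, and let $\Sigma=[q]$ for a fixed $q\geq2$. Logarithms are to the base $q$ unless another base is shown. We write $|w|$ for the length of a word $w$ and $wu$ for concatenation. The \emph{window} of $w$ at position $i$ is $w_{i+[k]}=(w_i,\dots,w_{i+k-1})$, where $0\leq i\leq|w|-k$. A \emph{block} is an element of $\Sigma^k$.

\begin{definition}
A word is \textbf{$k$-repeat free} if its windows at distinct positions are distinct. The set of such words of length $n$ is denoted by $\hat{\cW}_k(n)$. For $a>1$, let $\cW_a(n)=\hat{\cW}_{\lfloor a\log(n)\rfloor}(n)$. The \textbf{capacity} of the system $\cW_a=\bigcup_n\cW_a(n)$ is
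\[
\ccap(\cW_a)=\limsup_{n\to\infty}\frac1n\log|\cW_a(n)|.
\]
\end{definition}

A prefix of a $k$-repeat free word is $k$-repeat free, and a $k$-repeat free word is $k'$-repeat free for every $k'\geq k$. An \emph{encoder} is an injective map from $\Sigma^{n-r}$ to $\hat{\cW}_k(n)$. Its \emph{redundancy} is $r$ and its \emph{rate} is $1-r/n$.

\section{Capacity of $k$-Repeat Free Systems}
\label{sec:cap}

We begin with the capacity statement of \cite{EGYM}.

\begin{theorem}
\label{th:cap}
For every alphabet size $q\geq2$ and every $a>1$, we have $\ccap(\cW_a)=1$.
\end{theorem}

We shall build the words block by block. Merely avoiding repeats at each step is not enough, as the next example shows.

\begin{example}
The binary word $0^k10^{k-1}$ consists of two blocks and is $k$-repeat free. It cannot be extended, since appending $0$ repeats $0^k$ and appending $1$ repeats $0^{k-1}1$.
\end{example}

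It turns out that looking one block ahead avoids all such dead ends.

\begin{definition}
\label{def:safe}
A word $w$ is \textbf{safe} if $wy$ is $k$-repeat free for at least $3/4$ of the blocks $y$.
\end{definition}

The empty word is safe, because a block has only one window.

\begin{lemma}
\label{lem:safe}
Suppose that $q^k\geq16kn$. If $w$ is safe and $|w|+k\leq n$, then $wy$ is safe for at least half of the blocks $y$.
\end{lemma}

\begin{IEEEproof}
Draw two blocks $y,z$ uniformly and independently, and put $v=wyz$. Let $E$ be the event that $wy$ is $k$-repeat free but $v$ is not. If $E$ occurs, then $v_{i+[k]}=v_{j+[k]}$ for some $i<j$ with $|w|<j\leq|w|+k$. There are at most $kn$ such pairs $(i,j)$, and for each of them the window at $j$ lies inside $yz$. Reveal the symbols from left to right. Each $v_{j+t}$, $t\in[k]$, then agrees with the earlier symbol $v_{i+t}$ with conditional probability $1/q$, whether or not the two windows overlap. Hence
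\[
\Pr(E)\leq kn\,q^{-k}\leq\frac1{16}.
\]
If $wy$ is $k$-repeat free but not safe, then $\Pr(E\mid y)>1/4$. By Markov's inequality, this happens for at most $1/4$ of the blocks $y$. Since $wy$ is $k$-repeat free for at least $3/4$ of the blocks, it is safe for at least $3/4-1/4=1/2$ of them.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:cap}]
Let $k=\lfloor a\log(n)\rfloor$ and $m=\lfloor n/k\rfloor$. For large $n$ we have $q^k\geq n^a/q\geq16kn$. Starting from the empty word, $m$ applications of Lemma~\ref{lem:safe} give at least $(q^k/2)^m$ safe words of length $mk$. Each has a $k$-repeat free extension by one more block, which we truncate to length $n$. Therefore
\[
q^n\geq|\cW_a(n)|\geq(q^k/2)^m\geq q^{\,n-k-n/k}=q^{\,n-o(n)},
\]
as required.
\end{IEEEproof}

\section{Algorithm For $k=a\log(n)$ with $a>1$}
\label{sec:alg}

The proof above is already an encoding procedure. Set
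\begin{equation}
\label{eq:k}
k=\lceil\log(n)+\log\log(n)\rceil+5,\qquad m=\lfloor n/k\rfloor,
\end{equation}
and let $n$ be large enough that $k\leq2\log(n)\leq n$. Then
\begin{equation}
\label{eq:size}
16kn\leq32\,n\log(n)\leq q^k\leq q^6\,n\log(n).
\end{equation}
For a word $w$, let $L(w)$ be the list of all blocks $y$ for which $wy$ is safe, ordered lexicographically and numbered from $0$. The input consists of $m$ groups of $k-1$ symbols, and we read each group as an integer in $[q^{k-1}]$.

\begin{algorithm}[H]
\caption{Look-Ahead Encoding}
\label{alg:enc}
\begin{algorithmic}[1]
\Require Integers $x_0,\dots,x_{m-1}\in[q^{k-1}]$
\Ensure A sequence in $\hat{\cW}_k(n)$
\State Set $w$ to be the empty word
\For{$t=0,\dots,m-1$}
\State Append to $w$ entry number $x_t$ of $L(w)$ \label{step:choose}
\EndFor
\State Find the first block $y$ for which $wy$ is $k$-repeat free \label{step:last}
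\State Return the first $n$ symbols of $wy$
\end{algorithmic}
\end{algorithm}

To decode, cut the first $mk$ symbols of the codeword into blocks $y^{(0)},\dots,y^{(m-1)}$. Then $x_t$ is the position of $y^{(t)}$ in the list $L(y^{(0)}\cdots y^{(t-1)})$.

\begin{theorem}
\label{th:enc}
For every fixed $q\geq2$ and all large $n$, Algorithm~\ref{alg:enc} is an encoder into $\hat{\cW}_k(n)$, with $k$ as in \eqref{eq:k}. Its redundancy is at most $n/\log(n)+2\log(n)$, and encoding and decoding take polynomial time. In particular, for every $a>1$ there is a polynomial-time encoder of asymptotic rate $1$ whose outputs are $k'$-repeat free for all $k'\geq a\log(n)$.
\end{theorem}

\begin{IEEEproof}
The word $w$ is safe at the start and after every execution of Step~\ref{step:choose}. By \eqref{eq:size} and Lemma~\ref{lem:safe}, each list used in that step has at least $q^k/2\geq q^{k-1}$ entries, so the requested entry exists. The block in Step~\ref{step:last} exists because $w$ is safe. Thus the output belongs to $\hat{\cW}_k(n)$. The decoder computes the same lists as the encoder, so it recovers the input. The redundancy is
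\[
n-m(k-1)\leq n/k+k\leq n/\log(n)+2\log(n).
\]

To compute $L(w)$, test for each of the $q^{2k}$ pairs of blocks $y,z$ whether $wyz$ is $k$-repeat free. One test takes $O(nk)$ steps, by radix sorting the windows. There are $m\leq n/k$ lists, so by \eqref{eq:size} the total time is $O(n^2q^{2k})=O(n^4\log^2(n))$. The last assertion holds because $k\leq a\log(n)$ for large $n$.
\end{IEEEproof}

\section{$k$-Repeat Free Sequences With Local Constraints}
\label{sec:comb}

Let $G=(V,E_G)$ be a fixed, strongly connected, directed graph whose edges are labeled by symbols of $\Sigma$. Assume that $G$ is \emph{deterministic}, meaning that edges leaving the same vertex have distinct labels. The constrained system $S$ consists of the words read along paths of $G$. Let $\cX_{S,k}(n)=S\cap\hat{\cW}_k(n)$.

By the Perron--Frobenius theorem (see \cite[Ch.~3]{MRS01}), the adjacency matrix $A$ of $G$ has a strictly positive right eigenvector $\nu$ for its spectral radius $\lambda$. We assume $\lambda>1$ and put $d=\max_{u,u'\in V}\nu_u/\nu_{u'}$. Since $A^t\nu=\lambda^t\nu$, the number $N_u(t)$ of paths of length $t$ that start at a vertex $u$ satisfies
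\begin{equation}
\label{eq:paths}
\lambda^t/d\leq N_u(t)\leq d\lambda^t.
\end{equation}
Hence $S$ has between $\lambda^t/d$ and $|V|d\lambda^t$ words of length $t$, and its capacity is $\log\lambda$.

It is shown in \cite[Th.~28]{EGYM} that forbidding repeats does not reduce this capacity when $k$ is at least $(2+\epsilon)\log_\lambda(n)$. We lower the constant from $2$ to $1$ and supply an encoder.

\begin{theorem}
\label{th:comb}
Let $a>1$ and $k=\lfloor a\log_\lambda(n)\rfloor$. Then
\[
\lim_{n\to\infty}\frac1n\log|\cX_{S,k}(n)|=\log\lambda,
\]
and this rate is attained by an encoder into $\cX_{S,k}(n)$ with polynomial-time encoding and decoding.
\end{theorem}

\begin{IEEEproof}
The upper bound is the capacity of $S$. For the lower bound, fix a starting vertex and consider only words read along paths from it. Each such word $w$ determines its path. Let $F(w)$ be the set of blocks that can follow $w$. Call $w$ safe if $wy$ is $k$-repeat free for at least $3/4$ of the blocks $y\in F(w)$. The empty word is again safe.

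Repeat the proof of Lemma~\ref{lem:safe}, with $y$ uniform in $F(w)$ and then $z$ uniform in $F(wy)$. By \eqref{eq:paths}, each outcome $yz$ has probability at most $d^2\lambda^{-2k}$. Fix $i<j=|w|+t$ with $1\leq t\leq k$, and count the outcomes in which the windows at $i$ and $j$ agree. There are at most $d\lambda^t$ choices for the first $t$ symbols of $yz$. The next $k$ symbols are forced, and there are at most $d\lambda^{k-t}$ choices for the rest. Hence $\Pr(E)\leq kn\,d^4\lambda^{-k}$, which is at most $1/16$ for large $n$. As before, if $w$ is safe and $|w|+k\leq n$, then $wy$ is safe for at least half of the blocks $y\in F(w)$.

Now run Algorithm~\ref{alg:enc} with $m=\lfloor n/k\rfloor$, taking blocks only from $F(w)$. Every list has at least $\frac12\min_uN_u(k)$ entries, so by \eqref{eq:paths} each block can carry
\[
\left\lfloor\log\left(\tfrac12\min_uN_u(k)\right)\right\rfloor=k\log\lambda-O(1)
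\]
information symbols. The rate therefore tends to $\log\lambda$. The running time is polynomial because $k=O(\log(n))$.
\end{IEEEproof}

The constant $1$ cannot be lowered. If $a<1$, then $S$ contains only $O(n^a)$ blocks, so $\cX_{S,k}(n)$ is empty for large $n$.

\section{Conclusion}
\label{sec:conc}

A single look-ahead lemma yields the capacity of repeat-free sequences for all $a>1$ and a polynomial-time encoder that attains it. Its proof carries over to local constraints. We have not optimized the running time, and for longer windows the encoders of \cite{EGYM,YBMY23,BKLY23} have smaller redundancy than Algorithm~\ref{alg:enc}. We have also not treated the multidimensional patterns studied in \cite{EGYM}. It would be interesting to compute the lists $L(w)$ without exhaustive search, and to find a notion of safety that works for arrays.

\end{document}
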